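\documentclass[11pt,letterpaper]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\acts}{\curvearrowright}
\newcommand{\ra}{\rightarrow}
\newcommand{\x}{\times}
\newcommand{\mc}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\cdim}{cdim}

\begin{document}

\title{Accessibility of linear and cubulated groups over centralisers}
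\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated linear group is accessible over centralisers, with a bound depending only on its rank and on the size of the matrices, and that it has a JSJ decomposition over centralisers. On the other hand, we construct a cocompactly cubulated group that is not accessible over centralisers.

The positive results come from a general theorem. An irredundant splitting of an $n$--generated group has at most $3\cdot 2^h(n-1)$ edges, where $h$ is the maximal length of a chain of intersections of edge groups. No finite presentability, smallness or acylindricity is needed, and the exponential dependence on $h$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

How many edges can there be in a graph-of-groups decomposition of a given finitely generated group $G$? One says that $G$ is \emph{accessible} over a family of subgroups when there is a uniform bound for the reduced decompositions with edge groups in that family. Bounds of this kind are what makes refinement procedures terminate, and so they underlie most constructions of canonical splittings.

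The classical accessibility theorems are of two types. Those of the first type ask that edge groups be \emph{small}. Linnell treated finite edge groups of bounded order \cite{Linnell}. For finitely presented $G$, Dunwoody treated all finite edge groups \cite{Dun85}, and Bestvina and Feighn all small ones \cite{BF-complexity}. Theorems of the second type ask that the action on the Bass--Serre tree be \emph{acylindrical}, possibly up to a family of exceptional subgroups; here we have the work of Sela \cite{Sela-acc}, Delzant \cite{Delzant}, Weidmann \cite{Weidmann} and Hill \cite{Hill}. Without any hypotheses, accessibility fails \cite{BF-counter,Dun93}.

Splittings that produce automorphisms often fit neither description. A Dehn twist in an amalgam $A\ast_C B$ requires an element commuting with $C$, and so the natural edge groups in the study of $\Out(G)$ are \emph{centralisers}. These can contain free groups, and their fixed sets can be unbounded. Fioravanti proved that compact special groups are nevertheless accessible over centralisers \cite[Theorem~E]{Fio-growth}, as a step towards understanding their automorphisms. His proof uses finite presentability and the combinatorics of parabolic subgroups of right-angled Artin groups.

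Special groups lie in two much larger classes: they are linear, and they are cocompactly cubulated. We settle the accessibility problem over centralisers for both classes, and the two answers are opposite.

A splitting is \emph{irredundant} if it does not arise from a smaller one by subdividing an edge. This is weaker than being reduced (see Section~\ref{sub:trees}).

\begin{thmintro}\label{thmintro:linear}
Let $K$ be a field, and let $G\leq\GL_d(K)$ be generated by $n$ elements. Every irredundant splitting of $G$ over centralisers has at most $2^{d^2}(n-1)$ orbits of edges.
\end{thmintro}

We do not assume that $G$ is finitely presented, nor that its centralisers are finitely generated. Thus, Theorem~\ref{thmintro:linear} applies for instance to all finitely generated subgroups of right-angled Artin groups. The same bound holds for limit groups over subgroups of $\GL_d(K)$ (Remark~\ref{rmk:limit}).

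\begin{thmintro}\label{thmintro:cubulated}
There is a compact, $3$--dimensional, non-positively curved cube complex whose fundamental group admits, for every $N\geq 1$, a reduced splitting over centralisers with exactly $N$ orbits of edges.
\end{thmintro}

Rips asked for the structure of $\Out(G)$ when $G$ is cocompactly cubulated \cite[p.\,826]{Sela-higher}. For special groups, $\Out(G)$ is known to be finitely generated \cite{Fio-generators}. We do not decide whether this is true of all cubulated groups. What Theorem~\ref{thmintro:cubulated} shows is that one ingredient of the theory of special groups is unavailable in that generality.

The difference between the two situations is that chains of centralisers have bounded length in a linear group. It turns out that this is all that matters, and that centralisers play no particular role. Define the \emph{height} of a splitting $G\acts T$ as the supremum of the lengths $k$ of chains $E_0\lneq\dots\lneq E_k$, where each $E_i$ is a finite intersection of edge-stabilisers of $T$.

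\begin{thmintro}\label{thmintro:height}
Let $G$ be a group generated by $n$ elements. Every irredundant splitting of $G$ of height $\leq h$ has at most $3\cdot 2^h(n-1)$ orbits of edges.
\end{thmintro}

For $h=0$, the bound is attained by trivalent graphs of rank $n$. For every $h$, there is a $2$--generated group with a reduced splitting of height $\leq h$ and $2^h$ orbits of edges (Proposition~\ref{prop:sharp}). Theorem~\ref{thmintro:height} contains Linnell's accessibility theorem, and it also applies to splittings of arbitrary Artin groups over parabolic subgroups (Corollary~\ref{cor:artin}).

The closest earlier result is due to Hill \cite{Hill}. He obtained bounds of the same exponential shape for families of subgroups of finite height, also allowing a partial form of acylindricity. His theorem for finitely generated groups makes further algebraic assumptions on the family, including a normality condition on minimal extensions. Theorem~\ref{thmintro:height} has no such assumptions, and this is what allows us to apply it to centralisers.

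As a consequence, we obtain JSJ decompositions in the sense of Guirardel and Levitt \cite{GL-JSJ}. See Theorem~\ref{thm:JSJ} for a more general statement.

\begin{corintro}\label{corintro:JSJ}
Every finitely generated linear group $G$ has a JSJ tree over centralisers. The collection of subgroups that are elliptic in this tree is $\Aut(G)$--invariant.
\end{corintro}

\smallskip
{\bf On the proofs.}
For Theorem~\ref{thmintro:height}, we fold a Cayley graph of $G$ onto the tree $T$ in the manner of Stallings \cite{Stallings}, while keeping track of a weighted Euler characteristic. Weighting finite groups by the reciprocals of their orders goes back to Linnell \cite{Linnell}. Folds were brought to bear on accessibility in \cite{BF-complexity,Dun98,Weidmann}, and powers of $2$ indexed by height appear in \cite{Hill}.

The difficulty with large edge groups is that the stabilisers met along a folding sequence are arbitrary subgroups of $G$, which have nothing to do with the family that we started from. We make no attempt to correct this. Instead, we give a weight to \emph{every} subgroup of $G$, by looking at the smallest intersection of edge-stabilisers containing it. The resulting function is supermodular on the lattice of subgroups (Lemma~\ref{lem:weights}), and this single inequality controls all types of folds.

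For Theorem~\ref{thmintro:cubulated}, we start from an irreducible lattice in a product of two trees, and we enlarge it so that the powers of one element have an infinite ascending chain of centralisers. We then run two copies of this chain in opposite directions along an edge of a splitting, as Bestvina and Feighn did with chains of finite groups \cite{BF-counter}. The point is to arrange that the resulting edge groups are again centralisers.

\smallskip
{\bf Structure of paper.}
Section~\ref{sect:prelims} fixes terminology. Section~\ref{sect:folds} proves Theorem~\ref{thmintro:height} and discusses its optimality. In Section~\ref{sect:consequences}, we deduce Theorem~\ref{thmintro:linear} and Corollary~\ref{corintro:JSJ}. Finally, Section~\ref{sect:cubulated} is devoted to Theorem~\ref{thmintro:cubulated}, and it can be read independently of Sections~\ref{sect:folds} and~\ref{sect:consequences}.

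\section{Preliminaries}\label{sect:prelims}

\subsection{Trees and splittings}\label{sub:trees}

A \emph{$G$--tree} is a simplicial tree $T$ on which $G$ acts without inversions. We write $G_x$ for the stabiliser of a vertex or edge $x$. A $G$--tree is \emph{minimal} if it has no proper invariant subtrees, and a \emph{splitting} of $G$ is a minimal $G$--tree with at least one edge. In a splitting, all vertices have degree $\geq 2$ and all edge-stabilisers are proper subgroups of $G$. If $G$ is finitely generated, the quotient $T/G$ is finite. We say that $T$ is \emph{over} a family $\mc{F}$ if all edge-stabilisers belong to $\mc{F}$.

A vertex $v\in T$ is \emph{redundant} if it has degree $2$ and $G_v$ fixes both incident edges. A splitting is \emph{irredundant} if it has no redundant vertices. It is \emph{reduced} \cite{BF-complexity} if no vertex-stabiliser $G_v$ fixes an edge at $v$ while acting transitively on the other edges at $v$. Reduced splittings are irredundant.

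\subsection{Families of finite height}\label{sub:families}

The \emph{height} of a family $\mc{F}$ of subgroups of $G$ is the supremum of the integers $k$ for which there is a chain $E_0\lneq\dots\lneq E_k$ in $\mc{F}$. We call $\mc{F}$ \emph{closed} if it is invariant under conjugation and the intersection of any two members is a member. In a closed family of finite height, the intersection of any non-empty collection of members is again a member, as it equals a finite sub-intersection.

For a splitting $G\acts T$, we denote by $\mc{I}(T)$ the family of intersections of non-empty finite sets of edge-stabilisers. This is a closed family, and the height of $T$ is the height of $\mc{I}(T)$. If $T$ is over a closed family $\mc{F}$, then $\mc{I}(T)\subseteq\mc{F}$.

A \emph{centraliser} in $G$ is a subgroup of the form
\[ Z_G(X):=\{g\in G\mid gx=xg\ \text{ for all } x\in X\} \]
for some subset $X\subseteq G$. Centralisers form a closed, $\Aut(G)$--invariant family. Its height is the \emph{centraliser dimension} of $G$, denoted $\cdim(G)$.

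\section{Weights and folds}\label{sect:folds}

This section is devoted to Theorem~\ref{thmintro:height}. Until the end of Section~\ref{sub:counting}, we fix a group $G$ with generators $s_1,\dots,s_n$ and a splitting $G\acts T$ of height $\leq h$. We write $\mc{I}:=\mc{I}(T)$.

\subsection{The weight of a subgroup}

If a subgroup $H\leq G$ fixes an edge of $T$, there is a smallest member of $\mc{I}$ containing $H$. We denote it by $\overline H$. For $E\in\mc{I}$, let $\delta(E)$ be the largest integer $k$ for which there is a chain $E=E_0\lneq\dots\lneq E_k$ in $\mc{I}$. Thus, $0\leq\delta(E)\leq h$.

\begin{defn}
The \emph{weight} of a subgroup $H\leq G$ is
\[ w(H):=\begin{cases} 2^{\delta(\overline H)} & \text{if $H$ fixes an edge of $T$,} \\ 0 & \text{otherwise.}\end{cases} \]
\end{defn}

Conjugate subgroups have the same weight.

\begin{lem}\label{lem:weights}
The following hold for all subgroups $H,A,B\leq G$.
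\begin{enumerate}
\item If $H\leq A$, then $w(A)\leq w(H)$. If in addition $w(H)>0$ and $A\not\leq\overline H$, then $w(A)\leq\frac{1}{2}w(H)$.
\item If $H\leq A\cap B$, then
\begin{equation}\label{eq:supermodular}
w(A)+w(B)\leq w(H)+w(\langle A,B\rangle) .
\end{equation}
\item There is a finitely generated subgroup $H_0\leq H$ with $w(H_0)=w(H)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part~(1) is clear if $w(A)=0$. Otherwise, we have $\overline H\leq\overline A$. If $A\not\leq\overline H$, this inclusion is proper and so $\delta(\overline A)\leq\delta(\overline H)-1$.

In part~(2), we can assume that $w(H)>0$, since otherwise all terms vanish. Suppose first that $A\leq\overline H$. Then $\overline A=\overline H$ and $w(A)=w(H)$. Moreover, every member of $\mc{I}$ containing $B$ contains $\overline H$, and hence also $A$. It follows that $w(\langle A,B\rangle)=w(B)$, so \eqref{eq:supermodular} is an equality. The same happens if $B\leq\overline H$. In the remaining case, part~(1) gives $w(A)+w(B)\leq w(H)$.

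As to part~(3), choose $H_0$ of least weight among the finitely generated subgroups of $H$. If $w(H_0)=0$, then $w(H)=0$. Otherwise, for each $g\in H$, we have $w(\langle H_0,g\rangle)=w(H_0)>0$ and so $g\in\overline{H_0}$ by part~(1). Therefore $H\leq\overline{H_0}$ and $w(H)=w(H_0)$.
\end{proof}

\subsection{Folding}

A \emph{graph over $T$} is a connected graph $\Gamma$, possibly with multiple edges, equipped with:
\begin{itemize}
\item an action of $G$ with finitely many orbits of vertices and edges;
\item an equivariant map $f\colon\Gamma\ra T$ taking each edge onto an edge.
\end{itemize}
In particular, $\Gamma$ has no loops and $G$ acts on it without inversions. We set
\[ \kappa(\Gamma):=\sum_{e}w(G_e)-\sum_{v}w(G_v) , \]
where $e$ and $v$ run through representatives for the $G$--orbits of edges and of vertices of $\Gamma$, respectively. Note that $T$ is a graph over itself.

Let $e_1,e_2$ be distinct edges of $\Gamma$ with a common vertex $v$ and with $f(e_1)=f(e_2)$. Let $u_1,u_2$ be their other vertices, which may coincide. Identifying $ge_1$ with $ge_2$ and $gu_1$ with $gu_2$ for all $g\in G$, we obtain a new graph $\Gamma'$ over $T$. We say that $\Gamma'$ is obtained from $\Gamma$ by a \emph{fold}.

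\begin{lem}\label{lem:fold}
If $\Gamma'$ is obtained from $\Gamma$ by a fold, then $\kappa(\Gamma')\leq\kappa(\Gamma)$.
\end{lem}
\begin{proof}
Consider first what happens to a $G$--set when two of its points $x_1,x_2$ are identified equivariantly. If they lie in distinct orbits, then these two orbits are replaced by a single one, with stabiliser $\langle G_{x_1},G_{x_2}\rangle$. If $x_2=gx_1$, then their orbit is replaced by one with stabiliser $\langle G_{x_1},g\rangle$. All other orbits are unaffected.

Write $E_i:=G_{e_i}$ and $U_i:=G_{u_i}$ for the stabilisers in $\Gamma$, so that $E_i\leq U_i$. Let $\Delta_e$ and $\Delta_v$ be the amounts by which the fold decreases the first and the second sum in the definition of $\kappa$. We need to show that $\Delta_v\leq\Delta_e$.

\smallskip\noindent
{\bf Case~1.} \emph{We have $e_2=ge_1$ for some $g\in G$.}

The element $g$ preserves the edge $f(e_1)$, and so it fixes both of its vertices. Hence $gv=v$ and $gu_1=u_2$. This gives
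\[ \Delta_e=w(E_1)-w(\langle E_1,g\rangle), \qquad \Delta_v=w(U_1)-w(\langle U_1,g\rangle). \]
The required inequality is \eqref{eq:supermodular} with $H=E_1$, $A=U_1$ and $B=\langle E_1,g\rangle$.

\smallskip\noindent
{\bf Case~2.} \emph{The edges $e_1,e_2$ lie in distinct orbits.}

Here $\Delta_e=w(E_1)+w(E_2)-w(\langle E_1,E_2\rangle)$. Applying \eqref{eq:supermodular} with $H=E_1$, $A=U_1$ and $B=\langle E_1,E_2\rangle$, we obtain
\begin{equation}\label{eq:case2}
w(U_1)+w(E_2)-w(\langle U_1,E_2\rangle)\leq\Delta_e .
\end{equation}
If $u_1$ and $u_2$ lie in the same orbit, then $\Delta_v\leq w(U_1)$. This is at most $\Delta_e$ by \eqref{eq:case2}, because $w(\langle U_1,E_2\rangle)\leq w(E_2)$.

If they lie in distinct orbits, we apply \eqref{eq:supermodular} once more, with $H=E_2$, $A=\langle U_1,E_2\rangle$ and $B=U_2$. This yields
\[ w(U_2)-w(\langle U_1,U_2\rangle)\leq w(E_2)-w(\langle U_1,E_2\rangle) . \]
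Adding $w(U_1)$ to both sides, the left-hand side becomes $\Delta_v$, and the right-hand side is at most $\Delta_e$ by \eqref{eq:case2}.
\end{proof}

In general, no finite sequence of folds turns a graph over $T$ into $T$ itself, since the stabilisers of $T$ need not be finitely generated. The following standard observation will be sufficient. By a \emph{cell}, we mean a vertex or an edge.

\begin{lem}\label{lem:identify}
Let $\Gamma$ be a graph over $T$. If two cells $x,x'$ of $\Gamma$ satisfy $f(x)=f(x')$, then they are identified by a finite sequence of folds.
\end{lem}
\begin{proof}
Suppose that $x,x'$ are vertices, and argue by induction on the length of an edge path joining them. If this length is positive, the image of the path is a closed path in a tree, and so it backtracks. Thus, two consecutive edges of the path have the same image in $T$. After folding them, if they are distinct, we can remove both from the path.

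If $x,x'$ are edges, we first identify their endpoints lying over one of the vertices of $f(x)$. We then fold the two edges, if they are still distinct.
\end{proof}

\begin{prop}\label{prop:inequality}
We have $\kappa(T)\leq(n-1)\,w(\{1\})$.
\end{prop}
\begin{proof}
Consider the Cayley graph of $G$, with one edge from $g$ to $gs_i$ for each $g\in G$ and $1\leq i\leq n$. Pick a vertex $o\in T$ and, for each $i$, an edge path of positive length from $o$ to $s_io$, possibly with backtracking. Subdividing the Cayley graph accordingly, we obtain a graph $\Gamma_0$ over $T$. The action $G\acts\Gamma_0$ is free and its quotient has Euler characteristic $1-n$, so
\[ \kappa(\Gamma_0)=(n-1)\,w(\{1\}) . \]
The map $f\colon\Gamma_0\ra T$ is surjective, because $T$ is minimal.

Let $\mc{Y}$ be a set of representatives for the orbits of cells of $T$. For each $y\in\mc{Y}$, choose a cell $x_y$ of $\Gamma_0$ with $f(x_y)=y$. Using Lemma~\ref{lem:weights}(3), also choose a finite subset $F_y\subseteq G_y$ with $w(\langle F_y\rangle)=w(G_y)$. Let $\mc{X}$ be a set of representatives for the orbits of cells of $\Gamma_0$, such that $f(\mc{X})\subseteq\mc{Y}$. By Lemma~\ref{lem:identify}, finitely many folds produce a graph $\Gamma$ over $T$ in which:
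\begin{itemize}
\item each $x\in\mc{X}$ is identified with $x_{f(x)}$;
\item each $x_y$ is identified with $gx_y$ for all $g\in F_y$.
\end{itemize}
By the first property, the map $\Gamma\ra T$ induces a bijection on orbits of cells. By the second, the stabiliser of the image of $x_y$ in $\Gamma$ lies between $\langle F_y\rangle$ and $G_y$, and so it has weight $w(G_y)$. In conclusion, $\kappa(T)=\kappa(\Gamma)\leq\kappa(\Gamma_0)$, where the inequality is Lemma~\ref{lem:fold}.
\end{proof}

\subsection{Counting edges}\label{sub:counting}

\begin{proof}[Proof of Theorem~\ref{thmintro:height}]
Suppose that $T$ is irredundant. For a vertex $v\in T$, let $e_1,\dots,e_r$ represent the $G_v$--orbits of edges incident to $v$, and set
\[ r(v):=r, \qquad c(v):=\tfrac{1}{2}\sum_{i=1}^r w(G_{e_i})-w(G_v) . \]
As $v$ runs through representatives for the orbits of vertices, the numbers $c(v)$ add up to $\kappa(T)$, and the numbers $r(v)$ add up to twice the number of edges of $T/G$.

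\smallskip
{\bf Claim.} \emph{We have $c(v)\geq r(v)/6$ for every vertex $v$.}

\smallskip\noindent
\emph{Proof of claim.}
Set $m:=w(G_v)$. Each $G_{e_i}$ has weight at least $\max\{1,m\}$. If $m=0$, this gives $c(v)\geq r/2$.

Suppose that $m\geq 1$. Then $G_v$ fixes an edge of $T$, and so it fixes an edge incident to $v$, say $e_1$. Since $v$ has degree $\geq 2$, it follows that $r\geq 2$. If $r\geq 3$, we get $c(v)\geq m(r/2-1)\geq r/6$.

If $r=2$, then $G_{e_2}\neq G_v$ because $v$ is not redundant. Since $G_{e_2}\in\mc{I}$, Lemma~\ref{lem:weights}(1) yields $w(G_{e_2})\geq 2m$. Hence $c(v)\geq m/2\geq r/6$.
\hfill$\blacksquare$

\smallskip
By the claim, the graph $T/G$ has at most $3\kappa(T)$ edges. Proposition~\ref{prop:inequality} and the inequality $w(\{1\})\leq 2^h$ complete the proof.
\end{proof}

\subsection{Optimality}

The following shows that, for $n=2$, the bound in Theorem~\ref{thmintro:height} is optimal up to a factor of $3$. The construction alternates folds with quotients of vertex groups, as in Dunwoody's folding sequences \cite{Dun98}; see \cite{Hill} for related examples.

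\begin{prop}\label{prop:sharp}
For each $h\geq 0$, there is a $2$--generated group with a reduced splitting of height $\leq h$ having $2^h$ orbits of edges.
\end{prop}
\begin{proof}
For $0\leq i\leq h$, we construct a graph of finite groups $\mc{G}_i$ with the following properties: the underlying graph is a path with $2^i$ edges, the edge groups have order $2^i$, the vertex groups have order divisible by $2^{h+1}$, and the fundamental group is $2$--generated. We take $\mc{G}_0$ to be the free product of two cyclic groups of order $2^{h+1}$.

Suppose that $\mc{G}_i$ has been constructed and $i<h$. Consider an edge with group $E$, joining vertices with groups $V'$ and $V''$. By Sylow's theorems, there are subgroups $E'\leq V'$ and $E''\leq V''$ containing $E$ with index $2$. Setting $D:=E'\ast_EE''$, we have
\[ V'\ast_EV''=V'\ast_{E'}D\ast_{E''}V'' . \]
The group $D$ is an extension of the infinite dihedral group by $E$, so it has a finite-index, normal, infinite cyclic subgroup $\langle t\rangle$. The finite group $D/\langle t^{2^{h+1}}\rangle$ has order divisible by $2^{h+1}$, and both $E'$ and $E''$ embed in it. We replace $D$ by this quotient. Doing this for all edges of $\mc{G}_i$, we obtain $\mc{G}_{i+1}$, whose fundamental group is a quotient of that of $\mc{G}_i$.

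In $\mc{G}_h$, each edge group is a proper subgroup of both adjacent vertex groups. Thus, the Bass--Serre tree is a reduced splitting. It has height $\leq h$ because its edge-stabilisers have order $2^h$.
\end{proof}

\section{Linear groups and JSJ decompositions}\label{sect:consequences}

\subsection{Centralisers}

Since $G$ is a centraliser in itself, the family of \emph{proper} centralisers has height at most $\cdim(G)-1$. Theorem~\ref{thmintro:height} therefore gives:

\begin{cor}\label{cor:cdim}
If $G$ is generated by $n$ elements and $\cdim(G)\leq c$, then every irredundant splitting of $G$ over centralisers has at most $3\cdot 2^{c-1}(n-1)$ orbits of edges.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thmintro:linear}]
We recall why $\cdim(G)\leq d^2-1$. If $Z=Z_G(X)$, then every matrix in the linear span of $Z$ commutes with $X$. Hence $Z$ is the intersection of $G$ with its own span. A strictly increasing chain of centralisers thus yields a strictly increasing chain of non-zero subspaces of the space of $d\x d$ matrices. We conclude by Corollary~\ref{cor:cdim}, since $3\cdot 2^{d^2-2}\leq 2^{d^2}$.
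\end{proof}

\begin{rmk}\label{rmk:limit}
The inequality $\cdim(G)\geq k$ is witnessed by finitely many elements of $G$, through the triviality or non-triviality of their commutators. Consequently, if $G$ is fully residually $L$ for some group $L$, then $\cdim(G)\leq\cdim(L)$. In particular, the bound in Theorem~\ref{thmintro:linear} holds for all $n$--generated groups that are fully residually $\GL_d(K)$.
\end{rmk}

\subsection{Parabolic subgroups}

Let $A_S$ be an Artin group with finite standard generating set $S$. Its \emph{parabolic subgroups} are the conjugates of the subgroups $A_X:=\langle X\rangle$ with $X\subseteq S$. We use two facts about them.
\begin{itemize}
\item Intersections of parabolic subgroups are parabolic \cite{OpenAI}.
\item A parabolic subgroup contained in $A_Y$ is conjugate, within $A_Y$, to $A_X$ for some $X\subseteq Y$ \cite{BP}.
\end{itemize}
By the first, proper parabolic subgroups form a closed family. By the second, this family has height at most $|S|-1$. Hence:

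\begin{cor}\label{cor:artin}
Every irredundant splitting of $A_S$ over parabolic subgroups has at most $3\cdot 2^{|S|-1}(|S|-1)$ orbits of edges.
\end{cor}

\subsection{JSJ trees}

Let $\mc{F}$ and $\mc{H}$ be families of subgroups of $G$. An \emph{$(\mc{F},\mc{H})$--tree} is a minimal $G$--tree over $\mc{F}$, possibly a single vertex, in which all members of $\mc{H}$ are elliptic. It is \emph{universally elliptic} if its edge-stabilisers are elliptic in all $(\mc{F},\mc{H})$--trees. A tree $T$ \emph{dominates} a tree $T'$ if all vertex-stabilisers of $T$ are elliptic in $T'$. Following \cite{GL-JSJ}, a \emph{JSJ tree} is a universally elliptic $(\mc{F},\mc{H})$--tree that dominates all universally elliptic $(\mc{F},\mc{H})$--trees.

The passage from accessibility to the existence of JSJ trees is standard. We give the argument because our families are not stable under taking subgroups.

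\begin{thm}\label{thm:JSJ}
Let $G$ be finitely generated, let $\mc{F}$ be a closed family of finite height, and let $\mc{H}$ be any family of subgroups. Then a JSJ tree for $(\mc{F},\mc{H})$ exists. If $\mc{F}$ and $\mc{H}$ are $\Aut(G)$--invariant, then so is the collection of subgroups that are elliptic in a JSJ tree.
\end{thm}
\begin{proof}
Define the \emph{complexity} of a minimal $G$--tree to be $0$ if it is a single vertex, and $1$ if it is a line all of whose vertices are redundant. In all other cases, erasing redundant vertices gives an irredundant splitting with the same edge-stabilisers and elliptic subgroups, and we define the complexity as its number of orbits of edges. By Theorem~\ref{thmintro:height}, there is a universally elliptic $(\mc{F},\mc{H})$--tree $T$ of maximal complexity. We claim that $T$ is a JSJ tree.

Suppose for the sake of contradiction that a vertex-stabiliser $G_v$ of $T$ is not elliptic in some universally elliptic $(\mc{F},\mc{H})$--tree $T'$. Edge-stabilisers of $T$ are elliptic in $T'$, so $v$ is not redundant. We can thus assume that $T$ has no redundant vertices.

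Observe that $G_v$ contains an element that is loxodromic in $T'$. Otherwise, there would be a ray in $T'$ such that each element of $G_v$ fixes a sub-ray. The pointwise stabilisers of these sub-rays form an ascending chain in $\mc{F}$, which must stabilise, and so $G_v$ would be elliptic.

Let $Y\subseteq T'$ be the minimal $G_v$--invariant subtree; all its vertices have degree $\geq 2$. Every subgroup of $G_v$ that is elliptic in $T'$ fixes a vertex of $Y$. We can therefore replace $v$ by a copy of $Y$, attaching each edge $e$ incident to $v$ at a vertex of $Y$ fixed by $G_e$, and do so equivariantly. The result is a minimal $G$--tree $\widehat T$, in which the members of $\mc{H}$ are still elliptic.

Up to conjugacy, the new edges of $\widehat T$ have stabilisers $G_v\cap G_{e'}$, where $e'$ is an edge of $Y$ and $G_{e'}$ is its stabiliser for the action $G\acts T'$. The group $G_{e'}$ is elliptic in $T$. If it fixes $v$, then $G_v\cap G_{e'}=G_{e'}$. If it does not, then $G_v\cap G_{e'}=G_e\cap G_{e'}$, where $e$ is the edge at $v$ that points towards the fixed set of $G_{e'}$. In both cases, the stabiliser lies in $\mc{F}$ and it is elliptic in all $(\mc{F},\mc{H})$--trees. Thus, $\widehat T$ is a universally elliptic $(\mc{F},\mc{H})$--tree.

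The vertices of $Y$ at which edges of $T$ were attached have degree $\geq 3$ in $\widehat T$. Hence no edge coming from $T$ has a redundant endpoint in $\widehat T$. Since $Y$ contains at least one edge, $\widehat T$ has larger complexity than $T$, a contradiction.

Finally, any two JSJ trees dominate each other, so they have the same elliptic subgroups. If $\mc{F}$ and $\mc{H}$ are $\Aut(G)$--invariant, then precomposing the action on a JSJ tree with an automorphism of $G$ gives another JSJ tree.
\end{proof}

Corollary~\ref{corintro:JSJ} is the case where $\mc{F}$ is the family of centralisers and $\mc{H}=\emptyset$.

\section{A cubulated counterexample}\label{sect:cubulated}

In this section we prove Theorem~\ref{thmintro:cubulated}.

\subsection{An ascending chain of centralisers}

We start from the arithmetic lattices of Mozes \cite{Mozes}; see also \cite[Section~2.4]{BM}. For distinct primes $p,\ell\equiv 1\pmod 4$, there is a torsion-free group
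\[ \Lambda\leq\PGL_2(\Q_p)\x\PGL_2(\Q_{\ell}) \]
that projects injectively to both factors. It acts freely on the product of Bruhat--Tits trees $T_p\x T_{\ell}$, and transitively on the vertices of this product. The quotient $X$ is a square complex with a single vertex. Its link is a complete bipartite graph, whose two sides consist of the ends of the \emph{horizontal} edges (those coming from $T_p$) and of the \emph{vertical} ones.

Let $R\subseteq X$ be the union of the horizontal edges. The subgroup $H:=\pi_1(R)\leq\Lambda$ is the stabiliser of a vertex $o\in T_{\ell}$, and it acts freely on $T_p$. Let $\alpha\subseteq R$ be the loop formed by one horizontal edge, and let $a\in H$ be the corresponding element. Set
\[ Y:=X\cup_R(R\x S^1), \qquad A:=\pi_1(Y)=\langle\Lambda,s\mid [s,H]=1\rangle . \]
The link of the vertex of $Y$ is again a complete bipartite graph. Thus, $Y$ is a non-positively curved square complex and the circle $\alpha$ is locally convex in it.

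\begin{lem}\label{lem:A}
The following hold.
\begin{enumerate}
\item If $g\in A$ and $m\geq 1$ satisfy $g^{-1}a^mg\in\langle a\rangle$, then $g$ commutes with $a^m$.
\item There are positive integers $m_1,m_2,\dots$ for which the centralisers $Z_i:=Z_A(a^{m_i})$ satisfy $\langle a\rangle\leq Z_1\lneq Z_2\lneq\cdots$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $g^{-1}a^mg=a^k$. We need to show that $k=m$. Applying the retraction $A\ra\Lambda$ that kills $s$, we can assume that $g\in\Lambda$. Since $a$ is loxodromic in $T_p$, comparing translation lengths gives $k=\pm m$. If $k=-m$, then $g$ swaps the two fixed points of $a$ in $\mathbb{P}^1(\Q_p)$, and so its image in $\PGL_2(\Q_p)$ has order $2$. This is impossible, as $\Lambda$ is torsion-free and embeds in $\PGL_2(\Q_p)$. This proves part~(1).

Regarding part~(2), the element $a$ fixes the vertex $o$ of the locally finite tree $T_{\ell}$. Hence each vertex of $T_{\ell}$ is fixed by some positive power of $a$. On the other hand, no positive power of $a$ fixes all vertices, because $\Lambda$ acts faithfully on $T_{\ell}$. Set $m_1:=1$. Given $m_i$, choose $g_i\in\Lambda$ such that $a^{m_i}$ does not fix $g_io$, and then a multiple $m_{i+1}$ of $m_i$ such that $a^{m_{i+1}}$ does.

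By Britton's lemma, an element of $\Lambda$ commutes with $g_isg_i^{-1}$ if and only if it lies in $g_iHg_i^{-1}$, that is, if and only if it fixes $g_io$. Therefore, $g_isg_i^{-1}$ lies in $Z_{i+1}$ and not in $Z_i$.
\end{proof}

\subsection{The group}

Consider the compact $3$--dimensional cube complex
\[ W:=(Y\x\alpha)\cup(\alpha\x Y)\subseteq Y\x Y . \]
It consists of two non-positively curved complexes glued along the torus $\alpha\x\alpha$, which is locally convex in both. Hence $W$ is non-positively curved \cite[Proposition~II.11.6]{BH}. Its fundamental group is the amalgam
\[ G=P\ast_CQ, \qquad P:=A\x\langle a\rangle, \quad Q:=\langle a\rangle\x A, \quad C:=\langle a\rangle\x\langle a\rangle . \]
We write $x:=(a,1)$ and $y:=(1,a)$ for the generators of $C$.

For subgroups $C\leq P'\leq P$ and $C\leq Q'\leq Q$, normal forms in amalgams show that the subgroup $\langle P',Q'\rangle\leq G$ equals $P'\ast_CQ'$, and that it intersects $P$ in $P'$ and $Q$ in $Q'$.

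\begin{lem}\label{lem:centralisers}
For all $i,j\geq 1$, we have
\[ Z_G(x^{m_i},y^{m_j})=\big(Z_i\x\langle a\rangle\big)\ast_C\big(\langle a\rangle\x Z_j\big) . \]
\end{lem}
\begin{proof}
Set $B:=\langle x^{m_i},y^{m_j}\rangle\leq C$. The two factors on the right-hand side are $Z_P(B)$ and $Z_Q(B)$, so we only need to show that they generate $Z_G(B)$. By Lemma~\ref{lem:A}(1), every element $g\in P\cup Q$ with $g^{-1}Bg\leq C$ centralises $B$.

Consider $g\in Z_G(B)\setminus C$ and write $g=g_1\cdots g_r$, where the $g_k$ lie alternately in $P\setminus C$ and $Q\setminus C$. Let $e$ be the edge of the Bass--Serre tree corresponding to the coset $C$. The group $B$ fixes $e$ and $ge$, and so it fixes all the edges $g_1\cdots g_ke$, which lie between them. In other words,
\[ (g_1\cdots g_k)^{-1}B\,(g_1\cdots g_k)\leq C \qquad\text{for } 1\leq k\leq r . \]
By induction on $k$ and the previous paragraph, each $g_k$ centralises $B$.
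\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmintro:cubulated}]
Fix $N\geq 1$. For $1\leq i\leq N$, define
\[ P_i:=Z_{N+1-i}\x\langle a\rangle\leq P, \qquad Q_i:=\langle a\rangle\x Z_i\leq Q , \]
and set $P_0:=P$ and $Q_{N+1}:=Q$. By Lemma~\ref{lem:A}(2), we have strict chains
\[ P_0\gneq P_1\gneq\dots\gneq P_N\geq C, \qquad C\leq Q_1\lneq\dots\lneq Q_N\lneq Q_{N+1} . \]
Consider the following subgroups of $G$:
\[ V_i:=P_i\ast_CQ_{i+1}\quad(0\leq i\leq N), \qquad E_i:=P_i\ast_CQ_i\quad(1\leq i\leq N) . \]
Each $E_i$ is a proper subgroup of both $V_{i-1}$ and $V_i$. By Lemma~\ref{lem:centralisers}, each $E_i$ is a centraliser in $G$.

We claim that
\[ G=V_0\ast_{E_1}V_1\ast_{E_2}\cdots\ast_{E_N}V_N . \]
Indeed, a homomorphism from the right-hand side to a group $L$ is the same as a collection of homomorphisms $P_i\ra L$ and $Q_j\ra L$ that agree on $C$ and are compatible with the inclusions in the two chains. In turn, this is the same as a pair of homomorphisms $P\ra L$ and $Q\ra L$ that agree on $C$. Thus, the natural map from the right-hand side to $P\ast_CQ$ is an isomorphism.

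Since all inclusions of edge groups into vertex groups are proper, the Bass--Serre tree of this decomposition is a reduced splitting of $G$. It is over centralisers and it has exactly $N$ orbits of edges, as required.
\end{proof}

\begin{thebibliography}{Fio26}

\bibitem[BF91a]{BF-complexity}
M.~Bestvina and M.~Feighn.
\newblock Bounding the complexity of simplicial group actions on trees.
\newblock {\em Invent. Math.}, 103:449--469, 1991.

\bibitem[BF91b]{BF-counter}
M.~Bestvina and M.~Feighn.
\newblock A counterexample to generalized accessibility.
\newblock In {\em Arboreal group theory}, Math. Sci. Res. Inst. Publ. 19, pages 133--141. Springer, 1991.

\bibitem[BP23]{BP}
M.~A. Blufstein and L.~Paris.
\newblock Parabolic subgroups inside parabolic subgroups of Artin groups.
\newblock {\em Proc. Amer. Math. Soc.}, 151:1519--1526, 2023.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger.
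\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, 1999.

\bibitem[BM00]{BM}
M.~Burger and S.~Mozes.
\newblock Lattices in product of trees.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 92:151--194, 2000.

\bibitem[Del99]{Delzant}
T.~Delzant.
\newblock Sur l'accessibilit\'e acylindrique des groupes de pr\'esentation finie.
\newblock {\em Ann. Inst. Fourier}, 49:1215--1224, 1999.

\bibitem[Dun85]{Dun85}
M.~J. Dunwoody.
\newblock The accessibility of finitely presented groups.
\newblock {\em Invent. Math.}, 81:449--457, 1985.

\bibitem[Dun93]{Dun93}
M.~J. Dunwoody.
\newblock An inaccessible group.
\newblock In {\em Geometric group theory, Vol.~1}, London Math. Soc. Lecture Note Ser. 181, pages 75--78. Cambridge Univ. Press, 1993.

\bibitem[Dun98]{Dun98}
M.~J. Dunwoody.
\newblock Folding sequences.
\newblock In {\em The Epstein birthday schrift}, Geom. Topol. Monogr. 1, pages 139--158, 1998.

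\bibitem[Fio25]{Fio-growth}
E.~Fioravanti.
\newblock Growth of automorphisms of virtually special groups.
\newblock arXiv preprint, 2025.

\bibitem[Fio26]{Fio-generators}
E.~Fioravanti.
\newblock Generators for automorphisms of special groups.
\newblock arXiv:2601.22789, 2026.

\bibitem[GL17]{GL-JSJ}
V.~Guirardel and G.~Levitt.
\newblock JSJ decompositions of groups.
\newblock {\em Ast\'erisque}, 395, 2017.

\bibitem[Hil21]{Hill}
M.~Hill.
\newblock Accessibility of partially acylindrical actions.
\newblock arXiv preprint, 2021.

\bibitem[Lin83]{Linnell}
P.~A. Linnell.
\newblock On accessibility of groups.
\newblock {\em J. Pure Appl. Algebra}, 30:39--46, 1983.

\bibitem[Moz95]{Mozes}
S.~Mozes.
\newblock Actions of Cartan subgroups.
\newblock {\em Israel J. Math.}, 90:253--294, 1995.

\bibitem[Ope26]{OpenAI}
OpenAI.
\newblock Parabolic intersections in Artin groups.
\newblock Preprint, \url{github.com/openai/math}, 2026.

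\bibitem[Sel97]{Sela-acc}
Z.~Sela.
\newblock Acylindrical accessibility for groups.
\newblock {\em Invent. Math.}, 129:527--565, 1997.

\bibitem[Sel23]{Sela-higher}
Z.~Sela.
\newblock Automorphisms of groups and a higher rank JSJ decomposition I: RAAGs and a higher rank Makanin--Razborov diagram.
\newblock {\em Geom. Funct. Anal.}, 33:824--874, 2023.

\bibitem[Sta91]{Stallings}
J.~R. Stallings.
\newblock Foldings of $G$--trees.
\newblock In {\em Arboreal group theory}, Math. Sci. Res. Inst. Publ. 19, pages 355--368. Springer, 1991.

\bibitem[Wei12]{Weidmann}
R.~Weidmann.
\newblock On accessibility of finitely generated groups.
\newblock {\em Q. J. Math.}, 63:211--225, 2012.

\end{thebibliography}

\end{document}
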